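\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title{Set-valued duals as inverse images:\\
a short proof for two-level mutation-selection systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dawson's theorem that the martingale problems for
two-level mutation-selection systems are well-posed and have a set-valued dual.
The generator is the one-level Fleming-Viot construction applied twice, and each
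dual transition is an inverse image under a substitution of coordinates. The
generator identity therefore reduces to the product rule. Non-explosion of the
dual then gives both the duality relation and the Hille-Yosida range condition,
so that no tightness argument is needed. Finitely and infinitely many demes are
treated together. We also obtain the Feller property and the convergence of the
finite systems.
\end{abstract}

\noindent{\bf Keywords:} Two-level Fleming-Viot process, multilevel selection,
set-valued dual, martingale problem.
\medskip

\noindent{\bf AMS Subject Classification: 60J70, 60J35, 92D25}

\tableofcontents

\section{Introduction}

A population divided into demes can be subject to selection between individuals
and also between demes. If the individual types lie in a finite set $\I$, then a
deme is described by a point of $\cP(\I)$ and the population by a point of
$\cP(\cP(\I))$. Dawson (2015) \cite{D15} introduced a class of processes on this
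space with mutation, migration, and selection and resampling at both levels. His
main theorem \cite[Theorem 3]{D15} represents their moments by a set-valued Markov
chain and asserts that their martingale problems are well-posed. In this paper we
give a simpler proof of that theorem and of the accompanying limit theorem
\cite[Theorem 1]{D15}.

\subsection{Historical remarks on multilevel models and duality}

Kimura (1983) \cite{K83} formulated a diffusion model of group selection with two
types, and Luo and Mattingly (2017) \cite{LM} obtained a Fleming-Viot limit for a
two-type model with selection at two scales. The action of the Fleming-Viot
generator on moments, formula (\ref{product}) below, underlies the function-valued
dual of Dawson and Hochberg (1982) \cite{DH} and the particle representation of
Donnelly and Kurtz (1996) \cite{DK96}. The representation of selection by an
additional sampled competitor is familiar from Krone and Neuhauser (1997) \cite{KN}
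and Donnelly and Kurtz (1999) \cite{DK99}. Set-valued duals for mutation and
selection are due to Dawson and Greven (2014) \cite{DG}, and the two-level dual is
due to Dawson \cite{D15}. The principle that a process driven by random maps has a
dual evolving by inverse images is developed, for finite state spaces, by Sturm and
Swart (2018) \cite{SS}.

The Hille-Yosida theorem has been used to construct neutral Fleming-Viot processes,
for example by Birkner et al.\ (2009) \cite{BB}. Selection is an obstacle to this
method because it raises the degree of a polynomial. We overcome it with the
non-explosion criterion of Reuter (1957) \cite{R}, applied to the dual.
Depperschmidt, Greven and Pfaffelhuber (2019) \cite{DGP} also derive existence from
duality, under the condition that the dual expectations can be represented by
probability kernels. Hummel (2026) \cite{H} proves duality and well-posedness for
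one-level multitype systems with polynomial drift.

\subsection{The method of proof}

The argument in \cite{D15} starts from a function-valued dual. Sets are decomposed
into disjoint products, and the transitions of the pieces are coupled so that they
stay disjoint. A general duality theorem and de Finetti's theorem then give
uniqueness. Existence comes from two successive weak limits, first in the deme size
and then in the number of demes.

These steps are replaced here by two observations.
\begin{itemize}
\item The dual can be defined directly by inverse images, with no decomposition or
coupling. The generator identity is then one formula, used once at each level
(Lemma \ref{L.gen}).
\item Bounded solutions of the backward equation of the dual are unique
(Lemma \ref{L.back}). Applied to the moments of a solution, this is the duality
relation. Applied to the moments of a signed measure, it is the range condition.
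\end{itemize}
Apart from textbook facts, we use only the three general results on Feller
semigroups stated in subsection \ref{ss.mp}.

\subsection{Outline of the paper}

Section 2 defines the models and states the limit theorem. Section 3 defines the
dual and contains the proofs. For finitely many demes the details are omitted in
\cite{D15}, and the formulas given there need two corrections, which are explained
in Remark \ref{R.finite}.

\section{Two-level mutation-selection models}

\subsection{Martingale problems and Feller semigroups}\label{ss.mp}

Let $E$ be a compact metric space, $D\subset C(E)$ a dense subspace containing $1$,
and $G:D\to C(E)$ a linear operator with $G1=0$. A c\`adl\`ag process $\Xi$ solves
the $(G,D)$ martingale problem if $F(\Xi_t)-\int_0^tGF(\Xi_s)\,ds$ is a martingale
for each $F\in D$. The problem is {\em well-posed} if for each initial law there is
a solution and its law is unique. We use the following results from Ethier and
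Kurtz \cite{EK}.

\begin{itemize}
\item[(F1)] Suppose that $G$ is {\em dissipative}, that is,
$\|\lambda F-GF\|\ge\lambda\|F\|$ for all $\lambda>0$ and $F\in D$, and that
$(1-G)D$ is dense in $C(E)$. Then the closure of $G$ generates a Feller semigroup
$T_t$, the martingale problem is well-posed, and its solution is the Markov process
with semigroup $T_t$. (Theorems 1.2.12, 4.2.7 and 4.4.1. Positivity holds because
$T_t$ is a contraction fixing $1$.)

\item[(F2)] This process has continuous paths if its transition function satisfies
$P_t(x,E\setminus O)=o(t)$ as $t\to0$, for each $x$ and each open $O\ni x$.
(Proposition 4.2.9.)

\item[(F3)] Suppose that $(G,D)$ on $E$, and $(G^N,D^N)$ on compact sets
$E_N\subset E$, satisfy the hypotheses of (F1). Suppose that for each $F\in D$
there are $F_N\in D^N$ with
\begin{equation}\label{approx}
\sup_{E_N}\big(|F_N-F|+|G^NF_N-GF|\big)\longrightarrow0 .
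\end{equation}
Then weak convergence of the initial laws implies weak convergence of the solutions
in the Skorokhod space $D_E([0,\infty))$. (Theorems 1.6.1 and 4.2.11.)
\end{itemize}

\subsection{The one-level operators}

Let $\I=\{1,\dots,K\}$, and let $S$ be either $\I$ or $\cP(\I)$. Every function on
$\I^n$ is regarded as a polynomial, and polynomials on $\cP(\I)^n$ have their usual
meaning. A polynomial on $\cP(S)$ is a function $F(\rho)=\rho^{\otimes n}(f)$ with
$f$ a polynomial on $S^n$. Write $F'(\rho;x)$ and $F''(\rho;x,y)$ for its
variational derivatives.

Let $\gamma\ge0$ and let $L$ be a linear operator on polynomials on $S$ with
$L1=0$. The associated {\em Moran} and {\em Fleming-Viot} operators are
\begin{align*}
M_\gamma[L]f&=\sum_iL^{(i)}f+\frac\gamma2\sum_{i\ne k}(f\circ\Phi_{ki}-f),\\
W_\gamma[L]F(\rho)&=\int LF'(\rho;\cdot)\,d\rho
+\frac\gamma2\Big[\int F''(\rho;x,x)\rho(dx)
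-\iint F''(\rho;x,y)\rho(dx)\rho(dy)\Big].
\end{align*}
Here $L^{(i)}$ acts on the $i$th variable and $\Phi_{ki}$ overwrites the $i$th
variable by the $k$th. Pairs are always ordered. For $F(\rho)=\rho^{\otimes n}(f)$
we have the {\em product rule}
\begin{equation}\label{product}
W_\gamma[L]F(\rho)=\rho^{\otimes n}\big(M_\gamma[L]f\big).
\end{equation}
Indeed, $F'(\rho;x)$ is the sum over $i$ of the integral of $f$ with its $i$th
variable fixed at $x$. Likewise $F''(\rho;x,y)$ is the sum over $i\ne k$ of the
integral with these two variables fixed at $x$ and $y$. Substitution gives
(\ref{product}). Since the identity is pointwise in $\rho$, the operator $L$ may
depend on $\rho$ as a parameter.

\subsection{Interacting demes and the Fleming-Viot limit}

Fix mutation rates $m_{xy}$, a migration rate $c$, resampling rates
$\gamma_1,\gamma_2$ and selection intensities $s_1,s_2$, all nonnegative. As in
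\cite{D15}, the level I fitness is any function $V_1:\I\to[0,1]$, and the level II
fitness $V_2$ is a polynomial on $\cP(\I)$ with nonnegative coefficients. Choose
any representations
\begin{equation}\label{fitness}
s_1V_1=\sum_{B\subset\I}a_B1_B,\qquad
s_2V_2(\mu)=\sum_{C\subset\I^r}b_C\,\mu^{\otimes r}(C),
\qquad a_B,b_C\ge0,\quad r\ge1 .
\end{equation}
For $\nu\in\cP(\cP(\I))$ put $\bar\nu=\int\mu\,\nu(d\mu)$. The operators describing
one individual and one deme are
\begin{align}
J_{\mu,\nu}\,g(x)&=\sum_{y\in\I}
\big(m_{xy}+s_1V_1(y)\mu(y)+c\,\bar\nu(y)\big)\big(g(y)-g(x)\big),\nonumber\\
L_\nu h(\mu)&=W_{\gamma_1}[J_{\mu,\nu}]h(\mu)
+s_2\int V_2(\mu')\big(h(\mu')-h(\mu)\big)\,\nu(d\mu').\label{L}
\end{align}
For $X=(\mu_1,\dots,\mu_N)$ let $\nu_X=N^{-1}\sum_i\delta_{\mu_i}$. The system of
$N$ interacting demes and the two-level Fleming-Viot process have the generators
\[
G^{N,\rm int}f(X)=M_{\gamma_2}[L_{\nu}]f(X)\big|_{\nu=\nu_X},\qquad
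G^\infty F(\nu)=W_{\gamma_2}[L_\nu]F(\nu).
\]
These are the operators $G^{N_2,\rm int}$ and $G_2$ of \cite{D15}.\footnote{The
time-scale parameter $\eta$ of \cite{D15} is absorbed into $m_{xy}$, $s_1$ and
$\gamma_1$. We correct two evident misprints: the Wright-Fisher covariance is
$x_i(\delta_{ij}-x_j)$, and in the deme replacement term $V_2$ multiplies the whole
increment of the test function.} To recognize the selection term at either level,
note that
\[
\iint V(y)\big(g(y)-g(x)\big)\rho(dy)\rho(dx)=\rho(Vg)-\rho(V)\rho(g).
\]

Let $E_\infty=\cP(\cP(\I))$ and let $D^\infty$ be the algebra of polynomials on
$E_\infty$, called $D_2$ in \cite{D15}. For $N<\infty$ let
$E_N=\{\nu_X:X\in\cP(\I)^N\}$ and let $D^N$ consist of the restrictions of these
polynomials to $E_N$. Each $E_N$, $N\le\infty$, is compact, and $D^N$ is dense in
$C(E_N)$ by the Stone-Weierstrass theorem. Since $G^{N,\rm int}$ commutes with
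permutations of the demes, we can define
\[
G^NF(\nu_X)=G^{N,\rm int}f(X),\qquad\text{where }f(X)=F(\nu_X),\quad F\in D^N .
\]
Thus the empirical measure of the interacting system solves the $(G^N,D^N)$
martingale problem.

\begin{theorem}[Fleming-Viot limit]\label{T.limit}
For $N<\infty$ let $\Xi^N$ solve the $(G^N,D^N)$ martingale problem, and suppose
that $\Xi^N_0\Rightarrow\Xi_0$. Then $\Xi^N\Rightarrow\Xi$ in
$D_{E_\infty}([0,\infty))$, where $\Xi$ is the unique solution of the
$(G^\infty,D^\infty)$ martingale problem started from $\Xi_0$. The paths of $\Xi$
are continuous, so the convergence also holds on each interval $[0,T]$.
\end{theorem}

The proof is given in subsection \ref{ss.limit}.

\section{Duality for finite and infinite systems of demes}

Throughout this section $1\le N\le\infty$, with the convention $1/\infty=0$.

\subsection{The set-valued dual}

Consider arrays $\omega\in\I^{\N\times\N}$. We call $u=(i,j)$ the {\em site} of
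rank $j$ in deme $i$. Let $A$ be a set of arrays whose indicator depends on
finitely many sites. The sites on which it does depend, and the demes containing
them, are called {\em occupied}. We write
\begin{itemize}
\item $U_i$ for the set of occupied sites in deme $i$, $U=\bigcup_iU_i$, and
$|A|=\#U$;
\item $R$ for the set of occupied demes, $d=\#R$, and $\ell$ for the first
unoccupied deme.
\end{itemize}
The {\em state space} $\cA_N$ is the countable family of those $A$ whose occupied
demes all have index at most $N$. For $A\in\cA_N$ define a probability vector on
$R\cup\{\ell\}$ by
\[
p_k=1/N\quad(k\in R),\qquad p_\ell=1-d/N .
\]

Every transition has the form
\[
A\longrightarrow\theta^{-1}A ,
\]
where $\theta$ is one of the substitutions in the table below. {\em Fresh} sites
are distinct unoccupied sites, taken in order of rank. To {\em refill deme $i$ from
deme $k$} is to overwrite each $\omega_u$, $u\in U_i$, by the entry at its own
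fresh site of deme $k$. In the table $i$ ranges over $R$ and $u$ over $U_i$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{lllp{5.5cm}}
\hline
Transition & For each & Rate & Substitution $\theta$\\
\hline
1. Mutation & $u$; $x\ne y$ & $m_{xy}$ &
if $\omega_u=x$, set $\omega_u:=y$\\
2. Level I selection & $u$; $B$ & $a_B$ &
with $v$ fresh in deme $i$: if $\omega_v\in B$, set $\omega_u:=\omega_v$\\
3. Migration & $u$; $k\in R\cup\{\ell\}$ & $c\,p_k$ &
with $v$ fresh in deme $k$: set $\omega_u:=\omega_v$\\
4. Level I coalescence & $u$; $v\in U_i\setminus\{u\}$ & $\gamma_1/2$ &
set $\omega_u:=\omega_v$\\
5. Level II coalescence & $i$; $k\in R\setminus\{i\}$ & $\gamma_2/2$ &
refill deme $i$ from deme $k$\\
6. Level II selection & $i$; $C$; $k\in R\cup\{\ell\}$ & $b_C\,p_k$ &
if the entries at $r$ fresh sites of deme $k$ form a point of $C$, refill deme $i$
from further fresh sites of deme $k$\\
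\hline
\end{tabular}
\end{center}

Let $\cG_t$ be the Markov chain on $\cA_N$ with these transitions and let $Q_N$ be
its generator. Each state has finitely many transitions. After a jump one may also
relabel the demes, and the ranks within demes, by any fixed rule. This affects none
of the proofs, because $|A|$ and the duality function defined below are invariant
under relabelling.

\begin{remark}
For $N=\infty$ this is the dual of \cite{D15}, up to such relabelling. Take a
product set, with factor $A_u$ at site $u$ and factor $A_i$ at deme $i$, and write
$\otimes_1$, $\otimes_2$ for products within and between demes. Transition 1 adds
$x$ to $A_u$ if $y\in A_u$ and removes it otherwise. Transition 3 moves $A_u$ to a
new deme, 4 intersects two factors, and 5 concatenates two demes. Transitions 2 and
6 give
\[
A_u\to(B\cap A_u)\cup(B^c\otimes_1A_u),\qquad
A_i\to(C\otimes_1A_i)\cup(C^c\otimes_2A_i),
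\]
with the other factors untouched, as in the proof of \cite[Theorem 3]{D15}. Inverse
images preserve disjoint unions, so the coupling of the pieces imposed there is
automatic.
\end{remark}

\subsection{The dual representation}

Given $\nu\in E_N$, sample an array in two stages. First choose $\bmu=(\mu_i)$. If
$N=\infty$, the $\mu_i$ are independent with law $\nu$. If $N<\infty$ and
$\nu=\nu_X$, then $\bmu$ is a uniform random reordering of $X$. Given $\bmu$, let
the $\omega_{ij}$, $i\le N$, be independent, with $\omega_{ij}$ of law $\mu_i$.
Denote probability and expectation for this sample by $\PP_\nu$ and $\E_\nu$, and
define
\[
\cH_N(\nu,A)=\PP_\nu(\omega\in A),\qquad \nu\in E_N,\quad A\in\cA_N .
\]
In particular $\cH_\infty$ is the function $\cH$ of \cite{D15}.

\begin{theorem}[Dual representation]\label{T.dual}
Let $1\le N\le\infty$.

(a) The chain $\cG$ does not explode. For any solution $\Xi$ of the $(G^N,D^N)$
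martingale problem, any $A\in\cA_N$ and any $t\ge0$,
\begin{equation}\label{duality}
\E\big[\cH_N(\Xi_t,A)\big]=\E\big[\cH_N(\Xi_0,\cG_t)\big],
\end{equation}
where $\cG$ starts at $A$ and is independent of $\Xi_0$.

(b) The $(G^N,D^N)$ martingale problem is well-posed. Its solution is a Feller
process, and $D^N$ is a core for the generator.
\end{theorem}

We first record the relation between the functions $\cH_N$. Let $N<\infty$ and
$A\in\cA_\infty$. For a map $\sigma:R\to\{1,\dots,N\}$, form $A^\sigma\in\cA_N$ by
moving the occupied sites of each deme $i$ to deme $\sigma(i)$, keeping all sites
distinct. If $\sigma$ is chosen uniformly, then the $\mu_{\sigma(i)}$ are
independent with law $\nu$. Hence
\begin{equation}\label{replace}
\cH_\infty(\nu,A)=N^{-d}\sum_\sigma\cH_N(\nu,A^\sigma),\qquad\nu\in E_N .
\end{equation}

\begin{lemma}\label{L.span}
The functions $\cH_N(\cdot,A)$, $A\in\cA_N$, span $D^N$. Moreover
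$|\cH_N(\nu,A)-\cH_\infty(\nu,A)|\le d^2/N$ for $\nu\in E_N$ and $A\in\cA_N$.
\end{lemma}

\begin{proof}
The conditional probability $\PP_\nu(\omega\in A\mid\bmu)$ is a polynomial in
$(\mu_i)_{i\in R}$, and every monomial arises in this way. This settles the case
$N=\infty$. Let $N<\infty$. By (\ref{replace}) the span contains $D^N$. If
$A\in\cA_N$, then each injective $\sigma$ contributes $\cH_N(\nu,A)$ to the sum in
(\ref{replace}), and for all other $\sigma$ the set $A^\sigma$ has fewer than $d$
occupied demes. Induction on $d$ gives $\cH_N(\cdot,A)\in D^N$. The bound holds
because the proportion of non-injective $\sigma$ is at most $d^2/N$.
\end{proof}

\subsubsection{The generator identity}

\begin{lemma}\label{L.gen}
For all $\nu\in E_N$ and $A\in\cA_N$,
\[
G^N\cH_N(\cdot,A)(\nu)=Q_N\cH_N(\nu,\cdot)(A).
\]
\end{lemma}

\begin{proof}
Let $f=\PP_\nu(\omega\in A\mid\bmu)$, a polynomial in $\bmu_R=(\mu_i)_{i\in R}$
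which does not depend on $\nu$. We claim that
\begin{equation}\label{outer}
G^N\cH_N(\cdot,A)(\nu)=\E_\nu\Big[\sum_{i\in R}L_\nu^{(i)}f
+\frac{\gamma_2}2\sum_{i,k\in R,\ i\ne k}(f\circ\Phi_{ki}-f)\Big].
\end{equation}
For $N=\infty$ this is (\ref{product}) with $S=\cP(\I)$. For $N<\infty$ the left
side is $\E_\nu[G^{N,\rm int}f]$, because $G^{N,\rm int}$ commutes with
permutations. The terms with $i\notin R$ vanish. If $i\in R$ and $k\notin R$, then
$f\circ\Phi_{ki}-f$ has mean zero by exchangeability. This proves (\ref{outer}).

Next, for any bounded measurable $g$,
\begin{equation}\label{draw}
\E_\nu\int g(\mu',\bmu_R)\,\nu(d\mu')
=\sum_{k\in R\cup\{\ell\}}p_k\,\E_\nu\,g(\mu_k,\bmu_R).
\end{equation}
For $N=\infty$ this holds because $\mu_\ell$ has law $\nu$ and is independent of
$\bmu_R$. For $N<\infty$ the integral is $N^{-1}\sum_{k\le N}g(\mu_k,\bmu_R)$, and
the $N-d$ terms with $k\notin R$ have equal means.

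We now identify the terms of (\ref{outer}). Given $\bmu$, the fresh entries of deme
$k$ have law $\mu_k$ and are independent of each other and of the occupied entries.
\smallskip

\noindent{\em Level II.} Transitions 5 and 6 therefore change the conditional
probability $f$ by
\[
f\circ\Phi_{ki}-f\qquad\text{and}\qquad
\mu_k^{\otimes r}(C)\,(f\circ\Phi_{ki}-f),
\]
respectively. Multiply by the rates, sum, and take expectations. Transition 5 gives
the last sum in (\ref{outer}). By (\ref{fitness}) and (\ref{draw}), transition 6
gives the contribution of the integral term of (\ref{L}).
\smallskip

\noindent{\em Level I.} It remains to apply $W_{\gamma_1}[J_{\mu_i,\nu}]$ to $f$ in
the variable $\mu_i$. In that variable $f=\mu_i^{\otimes U_i}(\varphi)$, where
$\varphi$ is $1_A$ integrated over the other demes. Write $\omega^{u,y}$ for
$\omega$ with the entry at $u$ replaced by $y$. By (\ref{product}) with $S=\I$, the
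result is the conditional expectation, given $\bmu$, of
\begin{multline*}
\sum_{u\in U_i}\sum_{y\in\I}
\big(m_{\omega_uy}+s_1V_1(y)\mu_i(y)+c\,\bar\nu(y)\big)
\big(1_A(\omega^{u,y})-1_A(\omega)\big)\\
+\frac{\gamma_1}2\sum_{u,v\in U_i,\ u\ne v}
\big(1_A(\omega^{u,\omega_v})-1_A(\omega)\big).
\end{multline*}
The terms with $m$ and $\gamma_1$ are transitions 1 and 4. The term with $s_1$ is
transition 2, since a fresh entry of deme $i$ equals $y$ with conditional
probability $\mu_i(y)$ and $s_1V_1(y)=\sum_Ba_B1_B(y)$. Finally, under $\E_\nu$ we
may replace $\bar\nu(y)$ by $\sum_kp_k\mu_k(y)$, by (\ref{draw}). The term with $c$
is then transition 3.
\end{proof}

\subsubsection{The backward equation of the dual}

\begin{lemma}\label{L.back}
The chain $\cG$ does not explode. Let $w(t,A)$ be continuously differentiable in
$t$ and bounded on $[0,T]\times\cA_N$ for each $T$, and suppose that
$\partial_tw=Q_Nw$. Then $w(t,A)=\E_A[w(0,\cG_t)]$, where $\E_A$ refers to the
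chain started at $A$.
\end{lemma}

\begin{proof}
Only selection can increase $|A|$. Transition 2 adds at most one occupied site, and
transition 6 adds at most $r+\#U_i\le(r+1)\#U_i$. Thus the function $A\mapsto|A|$
satisfies
\[
Q_N|\cdot|(A)\le\kappa|A|,\qquad\kappa=\sum_Ba_B+(r+1)\sum_Cb_C .
\]
For $n\ge|A|$ let $\tau_n=\inf\{t:|\cG_t|>n\}$. The chain stopped at $\tau_n$ has
bounded jump rates and size at most $2n+r$. Dynkin's formula and Gronwall's
inequality give
\[
n\,\PP_A(\tau_n\le t)\le\E_A|\cG_{t\wedge\tau_n}|\le e^{\kappa t}|A| .
\]
Hence $\tau_n\to\infty$ almost surely, and there is no explosion. Dynkin's formula
for $(s,A)\mapsto w(t-s,A)$ gives
$w(t,A)=\E_A[w(t-t\wedge\tau_n,\cG_{t\wedge\tau_n})]$. Now let $n\to\infty$ and use
bounded convergence.
\end{proof}

\subsubsection{Proof of the dual representation}

\begin{proof}[Proof of Theorem \ref{T.dual}]
(a) Put $w(t,A)=\E[\cH_N(\Xi_t,A)]\in[0,1]$. Lemmas \ref{L.span} and \ref{L.gen}
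and the martingale property give $w(t,A)=w(0,A)+\int_0^tQ_Nw(s,A)\,ds$. Since
$Q_Nw(s,A)$ is a finite sum, $w$ is continuously differentiable in $t$. Lemma
\ref{L.back} gives (\ref{duality}).
\medskip

(b) By Lemmas \ref{L.span} and \ref{L.gen}, $G^N$ maps $D^N$ into itself. We check
the two hypotheses of (F1).
\smallskip

\noindent{\em Range condition.} Let $\pi$ be a finite signed measure on $E_N$ which
annihilates $(1-G^N)D^N$, and put $z(A)=\int\cH_N(\nu,A)\,\pi(d\nu)$. Then $z$ is
bounded, and $Q_Nz=z$ by Lemma \ref{L.gen}. Lemma \ref{L.back}, applied to
$w(t,A)=e^tz(A)$, gives
\[
e^tz(A)=\E_A[z(\cG_t)] .
\]
The right side is bounded in $t$, so $z=0$. By Lemma \ref{L.span}, $\pi$
annihilates the dense space $D^N$, and so $\pi=0$. The Hahn-Banach theorem shows
that $(1-G^N)D^N$ is dense.
\smallskip

\noindent{\em Dissipativity for $N<\infty$.} It suffices to show that
$G^{N,\rm int}f\le0$ at a maximum point of a polynomial $f$, and then to apply this
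to $f(X)=\pm F(\nu_X)$. The deme resampling and level II selection terms are
clearly nonpositive at such a point. The remaining terms have the form
$W_{\gamma_1}[J]h(\mu)$, where $J$ is a Markov rate matrix and $h$ is maximal on
$\cP(\I)$ at $\mu$. By Taylor's formula,
\[
W_{\gamma_1}[J]h(\mu)=\lim_{\varepsilon\downarrow0}\Big[
\frac{h(\mu e^{\varepsilon J})-h(\mu)}{\varepsilon}
+\gamma_1\sum_x\mu(x)\,
\frac{h((1-\varepsilon)\mu+\varepsilon\delta_x)-h(\mu)}{\varepsilon^2}\Big]\le0 .
\]

\noindent{\em Dissipativity for $N=\infty$.} Write $F\in D^\infty$ as a finite sum
$\sum_A\alpha_A\cH_\infty(\cdot,A)$, and for large $N$ put
$F_N=\sum_A\alpha_A\cH_N(\cdot,A)$. The finitely many substitutions available at a
given $A$ do not depend on $N$, and their rates converge to those for $N=\infty$.
Lemmas \ref{L.span} and \ref{L.gen} therefore give
\begin{equation}\label{conv}
\sup_{E_N}\big(|F_N-F|+|G^NF_N-G^\infty F|\big)\longrightarrow0 .
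\end{equation}
Every $\nu\in E_\infty$ is a limit of points $\nu_N\in E_N$, so
$\sup_{E_N}|\psi|\to\|\psi\|$ for each $\psi\in C(E_\infty)$. Hence the inequality
$\|\lambda F_N-G^NF_N\|\ge\lambda\|F_N\|$ passes to the limit.
\end{proof}

\begin{remark}[Finitely many demes]\label{R.finite}
In \cite[Theorem 3]{D15} the same notation is used for finite and infinite $N$. For
$N<\infty$ two features of our formulation are necessary.

(i) Distinct demes of the dual must stand for distinct demes of the population, as
they do in \cite[Theorem 2]{D15}. Thus $\cH_N$ cannot be replaced by $\cH_\infty$
in (\ref{duality}). To see this, let $\gamma_1$ be the only nonzero rate and take
$A=\{\omega_{11}=1,\ \omega_{21}=2\}$. The dual does not move, whereas
\[
G^N\cH_\infty(\cdot,A)(\nu)=-\frac{\gamma_1}N\int\mu(1)\mu(2)\,\nu(d\mu).
\]
The moments $\E[\cH_\infty(\Xi_t,A)]$ are still represented by the dual. By
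(\ref{replace}), one starts it at $A^\sigma$ with $\sigma$ uniformly distributed.

(ii) Level II selection must be allowed to merge two occupied demes, which is the
case $k\in R$ of transition 6. For $V_2\equiv1$ selection is just additional deme
resampling at rate $s_2/N$, but the rule printed in \cite{D15} leaves the set
unchanged up to relabelling.

Both corrections vanish when $N=\infty$.
\end{remark}

\subsection{Proof of the Fleming-Viot limit}\label{ss.limit}

\begin{proof}[Proof of Theorem \ref{T.limit}]
We have checked the hypotheses of (F1) for every $N\le\infty$, and (\ref{conv}) is
condition (\ref{approx}). The convergence follows from (F3).

For continuity of the paths, fix $\nu_0\in E_\infty$ and an open set $O\ni\nu_0$.
Polynomials on $\cP(\I)$ separate measures and $E_\infty\setminus O$ is compact.
Hence there are finitely many polynomials $h_k$ with $\nu_0(h_k)=0$ such that
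$F(\nu)=\sum_k\nu(h_k)^4\ge1$ outside $O$. The function $F$ and its first two
derivatives vanish at $\nu_0$, so $G^\infty F(\nu_0)=0$. Therefore
\[
P_t(\nu_0,E_\infty\setminus O)\le T_tF(\nu_0)=o(t),
\]
and (F2) applies.
\end{proof}

\end{document}
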